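\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{fact}[theorem]{Fact}
 \newtheorem*{introA}{The approximation theorem}
 \newtheorem*{introB}{Density of the equality case}
 \newtheorem*{introC}{Three exceptional values}
\theoremstyle{definition}
 \newtheorem{definition}[theorem]{Definition}
 \newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\TA}{\operatorname{TA}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hyp}{\mathcal H}
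\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\newcommand{\Mb}{\overline M}
\title[Surfaces of finite total curvature]{Complete surfaces of finite total curvature\\ in \boldmath$\SL(n,\C)/\SU(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 53A10; Secondary 53C35, 32E30}
\begin{document}
\begin{abstract}
We solve the period problem for surfaces with holomorphic right Gauss maps in $G/H$, where $G$ is a complex semi-simple group of rank at least two and $H$ is its compact real form. Every compact piece of such a surface is approximated by properly embedded ones of finite total and dual total curvature, with prescribed conformal type and holonomy. This fails in rank one. For simple $G$ of rank at least two, the surfaces attaining equality in the Chern--Osserman type inequality are dense. An explicit torus shows that Osserman's bound of three exceptional values is attained in $\SL(3,\C)/\SU(3)$.
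\end{abstract}
\maketitle

\section*{Introduction}
Let $G$ be a complex semi-simple Lie group and $H$ its compact real form. Kokubu, Takahashi, Umehara and Yamada \cite{KTUY} introduced the conformal immersions $f\colon M\to G/H$ whose right Gauss map $[f_zf^{-1}]$ is holomorphic. They are the projections of null holomorphic curves in $G$. For $G=\SL(2,\C)$ they are Bryant's surfaces of constant mean curvature one (CMC-$1$) in hyperbolic space $\Hyp^3$ \cite{B,UY}. If $f$ is complete and its dual $f^\#$ has finite total absolute curvature, then $M$ is a compact Riemann surface $\Mb$ with $r\ge1$ points removed, and the main theorem of \cite{KTUY} states that
\begin{equation}\tag{$*$}\label{CO}
 \frac1{2\pi}\TA(f^\#)\ge-\chi(M)+r .
\end{equation}

It is much harder to construct such surfaces. One has to find a nowhere vanishing null $1$-form $\alpha^\#$ such that the equation $dF=\alpha^\#F$ has unitary monodromy. In \cite{KTUY} this period problem is solved for some explicit families and for a perturbation of a minimal surface with three ends. In Euclidean space, where the periods are abelian integrals, the theory is now complete. Pirola \cite{P} showed that every finitely punctured compact Riemann surface carries a complete minimal immersion of finite total curvature. L\'opez \cite{L} and Alarc\'on--L\'opez \cite{AL} proved Runge type theorems for these immersions, and Alarc\'on--L\'arusson \cite{ALa} treated other directed curves in $\C^n$. For $\SL(2,\C)$, Runge type theorems without control of the total curvature are given in \cite{ACH,AH}.

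We shall determine the spaces $G/H$ to which the Euclidean theory extends. A compact set $K\subset M$ is called {\it Runge\/} if no component of $M\setminus K$ is relatively compact in $M$.

\begin{introA}
Suppose that $\rank G\ge2$. Let $M=\Mb\setminus\{p_1,\dots,p_r\}$ $(r\ge1)$ be arbitrary, and let $K\subset M$ be a Runge set. Then every conformal immersion with holomorphic right Gauss map defined near $K$ is a uniform limit on $K$ of proper conformal embeddings $f\colon M\to G/H$ with holomorphic right Gauss maps such that
\[
 \TA(f)<\infty,\qquad \TA(f^\#)<\infty .
\]
The holonomy $\pi_1(M)\to H$ of $f$ can be any representation compatible with the given immersion. For the only remaining space $G/H=\Hyp^3$, approximation by complete immersions with these two finiteness properties fails on every $M$.
\end{introA}

Taking $K=\emptyset$, we see that in higher rank every conformal type occurs together with every holonomy. If new ends may be added, the approximating surfaces can be made extremal for \eqref{CO}.

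\begin{introB}
Suppose that $G$ is simple and $\rank G\ge2$, for example $G=\SL(n,\C)$ with $n\ge3$. Let $K\ne\Mb$ be a compact subset of any compact Riemann surface $\Mb$. Then every conformal immersion with holomorphic right Gauss map defined near $K$ is a uniform limit on $K$ of proper embeddings of the same kind, each defined on $\Mb$ minus a finite set, which have finite total curvature and attain equality in \eqref{CO}.
\end{introB}

The classical application of an inequality like \eqref{CO} is to value distribution. In $\R^3$ and $\Hyp^3$ the Gauss map takes values in a conic. If it is non-constant and the (dual) total curvature is finite, it omits at most three points \cite{O,CHR,K}. Osserman asked whether three is attained. For surfaces in $G/H$ the answer is affirmative.

\begin{introC}
Let $f$ be complete with $\TA(f^\#)<\infty$, and suppose that its right Gauss map is a non-constant holomorphic map into a smooth conic. Then at most three points of the conic are omitted. In $\SL(3,\C)/\SU(3)$, such surfaces omitting three points exist in genus $\gamma$ if and only if $\gamma\ge1$.
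\end{introC}

This does not decide Osserman's question in $\R^3$ or $\Hyp^3$. The bound two has been announced there (see \cite{AJ}), but the Euclidean question is still listed as open in \cite{M}.

Our method reverses the usual order of the construction. We first take a curve in $G$ with the desired holonomy, and then make it null by multiplying it by a single-valued map into a two-dimensional abelian unipotent subgroup. Such a subgroup exists exactly when $\rank G\ge2$. The nullity condition becomes an underdetermined linear equation, which we solve without integration by the device of Nash \cite{N} (see also \cite[2.3.8]{Gr}). Thus no periods appear.

Section~\ref{s1} fixes the notation, and Section~\ref{s2} gives the formula producing null curves. The first two theorems are proved in Sections~\ref{s3} and~\ref{s4}. Section~\ref{s5}, which depends only on Section~\ref{s1}, contains the example with three exceptional values. The tools from function theory are collected in the Appendix.

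\section{Preliminaries}\label{s1}
We may assume that $G$ is simply connected. We realize it as an algebraic subgroup of $\SL(n,\C)$ closed under $a\mapsto a^*={}^t\bar a$, with $H=G\cap\SU(n)$, and identify $G/H$ with $\{aa^*\,;\,a\in G\}$. Let $B$ be the Killing form of the Lie algebra $\g$. A holomorphic map $F$ into $G$ is {\it null\/} if $B(\alpha^\#,\alpha^\#)=0$, where $\alpha^\#=dF\,F^{-1}$. Throughout, $\Mb$ is a compact Riemann surface of genus $\gamma$, and
\[
 M=\Mb\setminus P,\qquad P=\{p_1,\dots,p_r\},\quad r\ge1 .
\]

\begin{fact}[{\cite[Sections 3 and 4]{KTUY}}]\label{f:KTUY}
{\rm(1)} A map $f$ is a conformal immersion with holomorphic right Gauss map if and only if locally $f=FF^*$ for a null holomorphic immersion $F$. The lift $F$ is unique up to right multiplication by a constant in $H$, and the right Gauss map is $[\alpha^\#]$. Up to a constant factor, the metrics of $f$ and $f^\#$ are $|F^{-1}dF|^2$ and $|\alpha^\#|^2$, where $|X|^2=B(X,X^*)$.

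{\rm(2)} If $f\colon M\to G/H$ is complete and $\TA(f^\#)<\infty$, then $\alpha^\#$ has a pole of order $m_j\ge2$ at each $p_j$, and
\begin{equation}\label{degree}
 \frac1{2\pi}\TA(f^\#)=\deg\,[\alpha^\#]=2\gamma-2+\sum_{j=1}^r m_j .
\end{equation}
In particular, equality holds in \eqref{CO} if and only if all $m_j=2$.
\end{fact}

\subsection*{Holonomy}
Let $\rho\colon\pi_1(M)\to H$ be a homomorphism. A {\it $\rho$-map\/} on an open set $U\subset M$ is a holomorphic map $F$ into $G$, defined on the preimage of $U$ in the universal cover of $M$, such that $F\circ\tau=F\rho(\tau)^{-1}$ for all $\tau\in\pi_1(M)$. Then $\alpha^\#$ and $FF^*$ are single-valued on $U$. Any other $\rho$-map on $U$ is $gF$ with $g\colon U\to G$ holomorphic, and we call it close to $F$ if $g$ is close to $\id$. When $U=M$, we call $\rho$ the {\it holonomy\/} of $FF^*$.

\begin{remark}\label{r:ext}
Let $f$ be a conformal immersion with holomorphic right Gauss map near a Runge set $K\subset M$. Then, for some $\rho$, it has a lift near $K$ which is a $\rho$-map. Indeed, the germs of lifts form a flat $H$-bundle over a smoothly bounded Runge neighborhood of $K$. This bundle extends to $M$, because $M$ deformation retracts onto the union of that neighborhood and a graph.
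\end{remark}

Take a coordinate $z$ centered at $p_j$. Since the exponential map of $H$ is onto, there is a Hermitian matrix $\lambda_j\in\g$ such that $z^{\lambda_j}=\exp(\lambda_j\log z)$ defines a $\rho$-map on a punctured neighborhood of $p_j$.

\begin{definition}
A $\rho$-map $F$ is {\it meromorphic\/} at $p_j$ if the entries of $Fz^{-\lambda_j}$ are meromorphic there. A conformal immersion of $M$ with holomorphic right Gauss map is of {\it meromorphic type\/} if its lift is meromorphic at every $p_j$.
\end{definition}

\begin{lemma}\label{l:type}
If $f=FF^*$ is of meromorphic type, then $\TA(f)$ and $\TA(f^\#)$ are finite. If moreover $\alpha^\#$ has a pole of order at least two at $p_j$, then $|F|\to\infty$ at $p_j$.
\end{lemma}
\begin{proof}
Write $F=Sz^\lambda$ with $S$ meromorphic. Then
\[
 \alpha^\#=dS\,S^{-1}+\Ad(S)\lambda\,\frac{dz}z,\qquad
 F^{-1}dF=\Ad(z^{-\lambda})(S^{-1}dS)+\lambda\,\frac{dz}z .
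\]
Using unitary eigenbases of $\lambda$ and $\ad\lambda$, we see that $|F|^2$ and the conformal factors of both metrics are finite sums
$e^{2u}=\sum|z|^{2\mu_i}|h_i|^2$,
where $\mu_i\in\R$ and $h_i$ is holomorphic with $h_i(0)\ne0$. Such a function $u$ is subharmonic and $|z|\,|du|$ is bounded. Hence $\Delta u$ is integrable near $0$, and both total curvatures are finite. Also, $|F|$ either tends to $\infty$ or is bounded. In the latter case $F^{-1}$ is bounded too, and Cauchy's estimate gives $\alpha^\#=O(|z|^{-1})\,dz$.
\end{proof}

If $|F|\to\infty$ at all the ends, then $f$ is proper and hence complete.

\subsection*{Long root vectors}
An element $Y\in\g$ is called {\it extremal\/} if it is conjugate to a long root vector of a simple ideal. Extremal elements are nilpotent and span $\g$, and those in one simple ideal form a single adjoint orbit. They satisfy
\begin{equation}\label{extremal}
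 [Y,[Y,V]]=\kappa B(Y,V)Y\qquad(V\in\g),
\end{equation}
where $\kappa\ne0$ depends only on the ideal. Indeed, if $Y$ belongs to a long root $\beta$, then $(\ad Y)^2$ annihilates the Cartan subalgebra and every root space except that of $-\beta$.

Suppose that $\rank G\ge2$. Choose linearly independent roots $\beta_1,\beta_2$, each long in its simple ideal, with non-negative inner product. Then $\beta_1+\beta_2$ is not a root. We fix root vectors $E_i$ and $E_i^-$ of $\beta_i$ and $-\beta_i$ with $B(E_i,E_j^-)=\delta_{ij}$, and set
\[
 \uu=\C E_1+\C E_2,\qquad \uu^-=\C E_1^-+\C E_2^- .
\]
Each of them is an abelian subalgebra of nilpotent elements on which $B$ vanishes. By \eqref{extremal}, $(\ad E_i)^2[E_j,V]=\kappa B([E_i,E_j],V)E_i=0$. Hence
\begin{equation}\label{cube}
 (\ad X)^3=0\qquad(X\in\uu).
\end{equation}

\section{A formula producing null curves}\label{s2}
In this section $\rank G\ge2$. Define a skew-symmetric form on $\g$ by
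\[
 \Lambda(V,V')=B(V,E_1)B(V',E_2)-B(V,E_2)B(V',E_1).
\]
For a $\rho$-map $F$, not necessarily null, write $\alpha^\#=A\,dz$ and
\[
 q=B(A,A),\qquad a_i=B(A,E_i),\qquad W=\Lambda(A,A')=a_1a_2'-a_2a_1',
\]
where the prime on a function denotes $d/dz$. The differentials $q\,dz^2$, $a_i\,dz$ and $W\,dz^3$ do not depend on the coordinate. We call $W$ the {\it Wronskian\/} of $F$. At a common zero of $a_1$ and $a_2$ we have $W=W'=0$. Therefore
\begin{equation}\label{immersed}
 \text{$(a_1,a_2)\ne0$, and $F$ is immersed, wherever $W$ has at most a simple zero.}
\end{equation}
When $F$ is replaced by $gF$, the functions $A$ and $q$ are replaced by
\begin{equation}\label{gauge}
 \Ad(g)(g^{-1}g'+A),\qquad q+2B(g^{-1}g',A)+B(g^{-1}g',g^{-1}g').
\end{equation}

\begin{proposition}\label{p:formula}
Let $F$ be a $\rho$-map on a connected open set with $W\not\equiv0$, and let $\eta=k\,dz$ be a meromorphic $1$-form. Then
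\begin{equation}\label{formula}
 X(F,\eta)=\frac{ka_2'-(k'+\frac q2)a_2}{W}\,E_1-\frac{ka_1'-(k'+\frac q2)a_1}{W}\,E_2
\end{equation}
is the unique $\uu$-valued meromorphic function $X$ such that $e^XF$ is null and $B(\alpha^\#,X)=\eta$. The maps $F$ and $e^XF$ have the same $a_1$, $a_2$ and $W$.
\end{proposition}
\begin{proof}
Let $X=x_1E_1+x_2E_2$ and $g=e^X$. Then $g^{-1}g'=X'$, $\Ad(g)E_i=E_i$ and $B(X',E_i)=0$. By \eqref{gauge}, the $a_i$ are unchanged, and $e^XF$ is null if and only if $q+2(a_1x_1'+a_2x_2')=0$. So the two conditions on $X$ are equivalent to
\[
 a_1x_1+a_2x_2=k,\qquad a_1'x_1+a_2'x_2=k'+\frac q2 ,
\]
whose solution is \eqref{formula}.
\end{proof}

By uniqueness, $X(F,\eta)$ is independent of the coordinate. It is single-valued, so $e^XF$ is again a $\rho$-map away from the poles of $X$.

\subsection*{Non-degeneracy}
Let $K\subset M$ be a smoothly bounded compact domain, possibly disconnected.

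\begin{lemma}\label{l:nondeg}
A null $\rho$-map $F$ near $K$ can be approximated near $K$ by null $\rho$-maps whose Wronskians have isolated zeros.
\end{lemma}
\begin{proof}
We may treat each component of $K$ separately. Let $U$ be a connected neighborhood of it with finitely generated homology.

\smallskip\noindent{\it Step 1.}
Put $\sigma(V)=\sum_{i=1}^2B(V,E_i)B(V,E_i^-)$, and let $\g_0$ be the ideal generated by $\uu$. We claim that $\sigma$ does not vanish identically on the orbit of any non-zero element of $\g_0$. The elements of $\g_0$ on whose orbits $\sigma$ vanishes form a Zariski closed invariant cone. If it is non-zero, then by Borel's fixed point theorem it contains a highest root vector of a simple ideal of $\g_0$. So it contains the orbit of $E_i$ for some $i$. But $\sigma$ takes the value $\kappa/2\ne0$ at
\[
 \Ad(\exp E_i^-)E_i=E_i+[E_i^-,E_i]+\frac\kappa2E_i^- .
\]
This proves the claim.

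\smallskip\noindent{\it Step 2.}
If the $\g_0$-component of $A$ vanishes identically, multiply $F$ by $\exp(\varepsilon hE_1)$, where $h$ is a non-constant holomorphic function and $\varepsilon\ne0$ is small. The result is null, and $A$ is replaced by $A+\varepsilon h'E_1$. So we may assume that this component is non-zero. By Step 1, after multiplying $F$ by a constant close to $\id$, we have $\sigma(A)\ne0$ at some point, say $z=0$.

\smallskip\noindent{\it Step 3.}
Put $b_i=B(A,E_i^-)$. Choose a holomorphic function $\varphi\not\equiv0$ on $U$ such that $\varphi(0)=0$ and both forms $\varphi b_i\,dz$ are exact. This is possible since these are finitely many linear conditions. Define $X\colon U\to\uu^-$ by
\[
 X'=\varphi\,(b_1E_2^--b_2E_1^-),\qquad X(0)=0 .
\]
Then $B(X',A)=0$, so $e^{\varepsilon X}F$ is null by \eqref{gauge}. Let $m\ge1$ be the order of $\varphi$ at $0$, and let a dot denote $d/d\varepsilon$ at $\varepsilon=0$. We have $\dot A=X'+[X,A]=O(z^m)$, and
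\[
 \dot W=\Lambda(\dot A,A')+\Lambda(A,\dot A')=\varphi'\,\sigma(A)+O(z^m)\not\equiv0 .
\]
Hence the Wronskian of $e^{\varepsilon X}F$ is not identically zero for some arbitrarily small $\varepsilon$.
\end{proof}

\begin{lemma}\label{l:stable}
Let $F$ be a null $\rho$-map near $K$ with $W\ne0$ on $\partial K$. Let $Z$ be the set of zeros of $W$ in $K$, and let $\ell\ge4$ exceed the order of each of them by at least three. Suppose that holomorphic maps $g_\nu$ converge to $\id$ uniformly near $K$, and that $g_\nu-\id$ vanishes to order $\ell$ on $Z$. Then, near $K$ and for large $\nu$, the Wronskian $W_\nu$ of $g_\nu F$ has the same divisor as $W$, and $X(g_\nu F,0)$ is holomorphic and converges uniformly to $0$.
\end{lemma}
\begin{proof}
By \eqref{gauge}, at a point of $Z$ we have $q_\nu=O(z^{\ell-1})$ and $W_\nu-W=O(z^{\ell-2})$. Thus $q_\nu/W$ and $W_\nu/W-1$ are holomorphic near $K$. They tend to $0$ near $\partial K$, and hence on $K$ by the maximum principle. Now apply \eqref{formula}.
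\end{proof}

\subsection*{General position}
\begin{lemma}\label{l:simple}
Let $F$ be a $\rho$-map on $U$, and let $Y_1,Y_2\in\g$ be commuting elements with $\det B(Y_i,E_j)\ne0$. Let $T_1,T_2$ be finite-dimensional affine spaces of holomorphic functions on $U$, each realizing every $3$-jet at every point. Then for almost all $(h_1,h_2)\in T_1\times T_2$, the Wronskian of $\exp(h_1Y_1)\exp(h_2Y_2)F$ has only simple zeros.
\end{lemma}
\begin{proof}
For this map, $a=(a_1,a_2)$ is given by
\[
 a_j=\sum_i h_i'B(Y_i,E_j)+B\bigl(\Ad(e^{h_1Y_1+h_2Y_2})A,E_j\bigr).
\]
The derivative of $(a,a',a'')$ with respect to $(h',h'',h''')$ is block triangular with invertible diagonal blocks. Hence $(z,h_1,h_2)\mapsto(a,a',a'')$ is a submersion $U\times T_1\times T_2\to\C^6$. The equations $W=W'=0$ say that $a=0$ or that both $a'$ and $a''$ are multiples of $a$, so they define a set of codimension two. Its preimage has smaller dimension than $T_1\times T_2$, and projects to a set of measure zero.
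\end{proof}

\begin{lemma}\label{l:inj}
Let $F$ be a $\rho$-map with $W\not\equiv0$ on a connected open set $U$. Let $\mathcal X$ be a finite-dimensional vector space of holomorphic functions $U\to\uu$ such that $X\mapsto X(p)-X(p')$ maps $\mathcal X$ onto $\uu$ whenever $p\ne p'$. Then $f_X=(e^XF)(e^XF)^*$ is injective for almost all $X\in\mathcal X$.
\end{lemma}
\begin{proof}
The real analytic function $\Phi=|\Ad(F^{-1})E_1|^2$ on $U$ is not constant. Otherwise the holomorphic function $\Ad(F^{-1})E_1$ would be constant, so $[A,E_1]=0$. As $E_1\in[\g,E_1]$, this would give $a_1\equiv0$ and $W\equiv0$.

Since $\Ad(e^{X})E_1=E_1$, the equality $f_X(p)=f_X(p')$ implies $\Phi(p)=\Phi(p')$. This confines $(p,p')$ to a real analytic set of dimension at most three. The group $\exp\uu$ has no non-trivial compact subgroup, so it acts freely on $G/H$. Thus, for given $p\ne p'$, the equality $f_X(p)=f_X(p')$ determines $X(p)-X(p')$, which imposes four real conditions on $X$. Consequently the real analytic set of triples $(p,p',X)$ with $p\ne p'$ and $f_X(p)=f_X(p')$ has dimension less than $\dim_{\R}\mathcal X$.
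\end{proof}

\section{The approximation theorem}\label{s3}
By Remark~\ref{r:ext} and Lemma~\ref{l:type}, the first theorem in the Introduction follows from Theorem~\ref{t:A} and Proposition~\ref{p:H3} below.

\begin{theorem}\label{t:A}
Suppose that $\rank G\ge2$. Let $K\subset M$ be a Runge set, possibly empty, and $\rho\colon\pi_1(M)\to H$ a homomorphism. Let $F$ be a $\rho$-map near $K$ which is a null immersion. Then $FF^*$ is a uniform limit on $K$ of proper conformal embeddings $M\to G/H$ of meromorphic type with holonomy $\rho$.
\end{theorem}
\begin{proof}
Enlarging $K$ and using Lemma~\ref{l:nondeg}, we may assume that $K$ is smoothly bounded and $W\ne0$ on $\partial K$. Take $Z$ and $\ell$ as in Lemma~\ref{l:stable}. A function or form is called {\it regular\/} if it is meromorphic on $\Mb$ and holomorphic on $M$.

\smallskip\noindent{\it Step 1. A global $\rho$-map.}
Let $F_0$ be the $\rho$-map on $M$ given by Lemma~\ref{a:F0}. Extend $Y_1=E_1^-$, $Y_2=E_2^-$ to a basis of $\g$ consisting of extremal elements. By Lemma~\ref{a:factor},
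\[
 F=\exp(h_1^0Y_1)\cdots\exp(h_s^0Y_s)F_0\qquad(s\ge2)
\]
near $K$, with holomorphic functions $h_i^0$. By Fact~\ref{a:runge}, we approximate each $h_i^0$ near $K$ by a regular function $h_i$ such that $h_i-h_i^0$ vanishes to order $\ell$ on $Z$. Put
\[
 F_1=\exp(h_1Y_1)\cdots\exp(h_sY_s)F_0 .
\]
Since the $Y_i$ are nilpotent, $F_1$ is meromorphic at each $p_j$. By Lemma~\ref{l:stable}, we may assume that its Wronskian $W_1$ has the same divisor as $W$ near $K$, and that $X(F_1,0)$ is holomorphic and small there.

Consider the regular functions which vanish to order $\ell$ on $Z$ and have poles of order at most $m$. For large $m$ they realize every $3$-jet at every point of $M\setminus K$, by the Riemann--Roch theorem. We add small generic functions of this kind to $h_1$ and $h_2$. By Lemma~\ref{l:simple}, the zeros of $W_1$ in $M\setminus K$ are then simple. They form a finite set $S$, because $W_1\,dz^3$ is meromorphic on $\Mb$.

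\smallskip\noindent{\it Step 2. A global null $\rho$-map.}
Here $a_i$ and $q$ refer to $F_1$. At $p\in S$ we have $(a_1,a_2)\ne0$ by \eqref{immersed}, so the equation $q+2(a_1x_1'+a_2x_2')=0$ has a holomorphic solution near $p$. If $\eta$ has the same $1$-jet at $p$ as $(a_1x_1+a_2x_2)\,dz$, then Proposition~\ref{p:formula} shows that $X(F_1,\eta)-x_1E_1-x_2E_2$ is holomorphic at $p$.

Take a regular $1$-form $\eta_1$ with these $1$-jets on $S$. By Fact~\ref{a:runge} applied to $K\cup S$, there is a regular function $h$, arbitrarily small near $K$, which vanishes to order $\ell$ on $Z$ and has the $1$-jet of the constant $1$ on $S$. Then $X=X(F_1,h\eta_1)$ is regular, and it is small near $K$ by the maximum principle. Hence $F_2=e^XF_1$ is a null $\rho$-map on $M$ which is meromorphic at each $p_j$ and close to $F$ near $K$.

\smallskip\noindent{\it Step 3. A proper embedding.}
Since $F_2$ is null, $X(F_2,\eta)$ is linear in $\eta$. Let $\mathcal X_m$ be the space of those functions $X(F_2,\eta)$ which are regular, where $\eta$ runs over the regular $1$-forms with poles of order at most $m$. For a constant $X_0\in\uu$ we have $X(F_2,B(\alpha^\#,X_0))=X_0$. So if $\eta-B(\alpha^\#,X_0)$ vanishes to order $\ell$ at a point of $M$, then $X(F_2,\eta)$ is holomorphic there with value $X_0$.

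Let $m$ be large. For all $p,p'\in M$, the Riemann--Roch theorem allows us to prescribe the $\ell$-jets of $\eta$ on $Z\cup S\cup\{p,p'\}$, together with its coefficients of $z^{-m}$ on $P$. Thus Lemma~\ref{l:inj} applies to $\mathcal X_m$. We can therefore choose $X=X(F_2,\eta)\in\mathcal X_m$, arbitrarily small near $K$, such that $f=(e^XF_2)(e^XF_2)^*$ is injective and $\eta$ has a pole of order exactly $m$ at each $p_j$.

The null map $e^XF_2$ is immersed on $K$ because it is close to $F$ near $K$, and on $M\setminus K$ by \eqref{immersed}. Near $p_j$, both $|A|$ and $|F_2^{-1}|$ are $O(|z|^{-\mu})$, where $A$ refers to $F_2$ and $\mu$ is independent of $m$. From $\eta=B(A,X)\,dz$ we get $|X|\ge c|z|^{\mu-m}$ with $c>0$. Since $X$ is a polynomial of degree less than $n$ in $e^X$, it follows that
\[
 |e^XF_2|\ge\frac{|e^X|}{|F_2^{-1}|}\ge c'|z|^{\mu+(\mu-m)/n}\qquad(c'>0).
\]
For large $m$ this tends to $\infty$, and $f$ is proper.
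\end{proof}

\subsection*{The case of rank one}
\begin{proposition}\label{p:H3}
Let $K$ be a closed coordinate disk in $M$. There is a conformal CMC-$1$ immersion of a neighborhood of $K$ into $\Hyp^3$ which is not a uniform limit on $K$ of complete conformal CMC-$1$ immersions $f\colon M\to\Hyp^3$ with $\TA(f)$ and $\TA(f^\#)$ finite.
\end{proposition}
\begin{proof}
If $\TA(f^\#)$ is finite, the hyperbolic Gauss map of $f$ is meromorphic on $\Mb$, that is, all ends are regular. At a regular end of finite total curvature, the Hopf differential has at most a double pole (\cite{B}, \cite[Section~2]{UY}). So the Hopf differentials of these surfaces lie in a finite-dimensional space $\mathcal Q$.

If such surfaces converge uniformly on $K$, their lifts are bounded, and a subsequence converges in the interior of $K$ to a lift of the limit. Hence the Hopf differential of the limit is the restriction of an element of $\mathcal Q$. On the other hand, every nowhere vanishing holomorphic quadratic differential $Q$ near $K$ is the Hopf differential of the immersion with Weierstrass data $(z,Q/dz)$. It suffices to take $Q\notin\mathcal Q$.
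\end{proof}

\section{Equality in the Chern--Osserman type inequality}\label{s4}
\begin{theorem}\label{t:B}
Suppose that $G$ is simple and $\rank G\ge2$, and let $K$, $\rho$ and $F$ be as in Theorem~{\rm\ref{t:A}}. Then $FF^*$ is a uniform limit on $K$ of proper conformal embeddings of meromorphic type which attain equality in \eqref{CO}. Each of them is defined on $M$ minus a finite subset of $M\setminus K$, and its holonomy is induced by $\rho$.
\end{theorem}

This implies the second theorem in the Introduction. Indeed, we enlarge $K$ to a smoothly bounded domain, take one point $p_j$ in each component of $\Mb\setminus K$, and apply Remark~\ref{r:ext}.

As before, we assume that $K$ is smoothly bounded and $W\ne0$ on $\partial K$, and we fix $Z$ and $\ell$. A $\rho$-map on a punctured neighborhood of a point $z=0$ of $\Mb$ is called {\it good\/} there if it is meromorphic, $q$ has at most a double pole, and
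\[
 A=\frac{A_{-2}}{z^2}+\frac{A_{-1}}z+O(1),\qquad\Lambda(A_{-2},A_{-1})\ne0 .
\]
In this case $W=\Lambda(A_{-2},A_{-1})z^{-4}+O(z^{-3})$.

\begin{lemma}\label{l:key}
There are a finite set $D\subset M\setminus K$ with $2\#D>\ell(\#Z+2)$ and a $\rho$-map $F_1$ on $M\setminus D$ such that
\begin{enumerate}
\item $F_1F^{-1}-\id$ is arbitrarily small near $K$ and vanishes to order $\ell$ on $Z$,
\item $F_1$ is good at every point of $D\cup P$,
\item the Wronskian of $F_1$ has only simple zeros in $M\setminus(K\cup D)$.
\end{enumerate}
\end{lemma}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem~{\rm\ref{t:B}}]
Let $S$ be the finite set of zeros in (3). By Lemma~\ref{l:stable}, $X(F_1,0)$ is holomorphic and small near $K$. Let $\mathcal E$ be the vector space of $1$-forms $\eta$ on $\Mb$, holomorphic except for at most double poles on $D\cup P$, such that $X(F_1,\eta)$ is holomorphic on $K$.

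Let $\eta\in\mathcal E$ and $X=X(F_1,\eta)$. At a point of $D\cup P$, the functions $ka_i'-k'a_i$ and $qa_i$ are $O(z^{-4})$, so $X$ is holomorphic by \eqref{formula}. Hence the form $\alpha^\#$ of $e^XF_1$ has a double pole there, and $|e^XF_1|\to\infty$ as in Lemma~\ref{l:type}. At a point of $S$, the map $F_1$ is holomorphic and $X$ has at most a simple pole. By \eqref{cube}, the form $\alpha^\#$ of $e^XF_1$ equals
\[
 \Bigl(X'+A+[X,A]+\frac12[X,[X,A]]\Bigr)dz ,
\]
so it has at most a double pole.

Since $2\#D>\ell(\#Z+2)$, a form with at most double poles on $D\cup P$ can be prescribed modulo $z^\ell$ on $Z$ and at any two further points of $M\setminus D$. This has two consequences. First, by \eqref{immersed} and \eqref{formula}, for almost all $\eta\in\mathcal E$ the function $X$ does have a pole at every point of $S$, and then $|e^XF_1|\to\infty$ there. Second, as in Step~3 of the proof of Theorem~\ref{t:A}, Lemma~\ref{l:inj} applies on $M'=M\setminus(D\cup S)$ to the map $e^{X(F_1,0)}F_1$ and the space $\{X(F_1,\eta)-X(F_1,0)\,;\,\eta\in\mathcal E\}$.

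Thus for a small generic $\eta$, the projection of $e^XF_1$ is a proper injective map of $M'$ which is close to $FF^*$ near $K$. It is immersed on $K$ for this reason, and elsewhere by \eqref{immersed}. All poles of $\alpha^\#$ have order at most two, so equality holds in \eqref{CO} by Fact~\ref{f:KTUY}.
\end{proof}

\begin{proof}[Proof of Lemma~{\rm\ref{l:key}}]
{\it Step 1. Choice of a basis.}
Let $\Omega$ be the set of extremal elements $Y$ such that $\Lambda(Y,[Y,V])\ne0$ for some $V\in\g$. Since $\g$ is simple, the extremal elements form one orbit, which spans $\g$. So the rational function $B(Y,E_2)/B(Y,E_1)$ is not constant on it. Its derivative in the direction $[Y,V]$ is $\Lambda(Y,[Y,V])/B(Y,E_1)^2$. Hence $\Omega$ is open and dense in the orbit.

Let $(Y_1,Y_2)$ be a generic conjugate of the pair $(E_1^-,E_2^-)$. Then $Y_1,Y_2\in\Omega$ commute and $\det B(Y_i,E_j)\ne0$. We extend them to a basis $Y_1,\dots,Y_d$ of $\g$ contained in $\Omega$, and put $Y_{i+d}=Y_i$.

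\smallskip\noindent{\it Step 2. Models at the given ends.}
Let $\lambda=\lambda_j$. Take a Cartan subalgebra containing $\lambda$, a long root $\beta$ with $\beta(\lambda)\ge0$, and a root vector $Y$ of $\beta$. For the $\rho$-map $\exp(Y/z)z^\lambda$ we have
\[
 A=-\frac{(1+\beta(\lambda))Y}{z^2}+\frac\lambda z,\qquad q=\frac{B(\lambda,\lambda)}{z^2}.
\]
By \eqref{gauge}, $A$ and $q$ still have at most double poles after left multiplication by a holomorphic map. Multiplying by a constant, we arrange that $A_{-2}\in\Omega$. Multiplication by $\exp(zV)$ then adds $[V,A_{-2}]$ to $A_{-1}$. For a suitable $V$ we obtain a $\rho$-map $L_j$ which is good at $p_j$.

\smallskip\noindent{\it Step 3. A family of global maps.}
Let $F_0$ be as in Lemma~\ref{a:F0}. For $h=(h_1,\dots,h_s)$, put
\[
 F_h=\exp(h_1Y_1)\cdots\exp(h_sY_s)F_0 .
\]
By Lemma~\ref{a:factor}, for some $s\ge d$ there is $h^0$, holomorphic near $K$ and meromorphic near $P$, such that $F_{h^0}=F$ near $K$ and $F_{h^0}=L_j$ near $p_j$. The entries of $F_hF_0^{-1}$ are polynomials in $h$. So there is $\ell'\ge\ell$ such that $h-h^0=O(z^{\ell'})$ at $p_j$ implies $F_hL_j^{-1}=\id+O(z^2)$. Then $F_h$ is good at $p_j$.

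By Lemma~\ref{a:simple}, we can approximate the $h_i^0$ near $K$ by meromorphic functions on $\Mb$ with the following properties: $h_i-h_i^0$ vanishes to order $\ell'$ on $Z\cup P$, and the poles of $h_i$ in $M$ are simple and lie in $D_i$. Here $D_1,\dots,D_s$ are pairwise disjoint finite subsets of $M\setminus K$. Let $T_i$ be the affine space of all meromorphic functions with these two properties. We enlarge the $D_i$, keeping them disjoint, so that $D=\bigcup D_i$ has the required size, and so that $T_i$ realizes every $3$-jet at each point of $M\setminus(K\cup D_i)$ and every residue at each point of $D_i$.

It remains to show that (2) and (3) hold for almost all $h\in T=T_1\times\dots\times T_s$. For (3), we fix $h_3,\dots,h_s$ and apply Lemma~\ref{l:simple} and Fubini's theorem.

\smallskip\noindent{\it Step 4. The new poles.}
Let $p\in D_i$ and $Y=Y_i$. Write $F_h=g\exp(h_iY)\hat F$, where $g$ is the product of the first $i-1$ factors. Both $g$ and $\hat F$ are holomorphic at $p$. By \eqref{extremal} and \eqref{gauge}, the map $\exp(h_iY)\hat F$ has
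\[
 A=h_i'Y+\hat A+h_i[Y,\hat A]+\frac\kappa2h_i^2B(Y,\hat A)Y,\qquad q=\hat q+2h_i'B(Y,\hat A).
\]
So $A$ and $q$ have at most double poles, and the same holds for $F_h$.

The number $\Lambda(A_{-2},A_{-1})$ for $F_h$ is a polynomial on $T$, and we must show that it is not identically zero. Choose $h_j(p)=0$ for all $j\ne i$. Then
\[
 g=\id+zV+O(z^2),\quad V=\sum_{j<i}h_j'(p)Y_j,\quad \hat A(p)=(F_0'F_0^{-1})(p)+\sum_{j>i}h_j'(p)Y_j .
\]
Let $c$ be the residue of $h_i$ at $p$, and put $\mu=-c+\frac\kappa2c^2B(Y,\hat A(p))$. Then $A_{-2}=\mu Y$, and $A_{-1}\equiv[Y,c\hat A(p)-\mu V]$ modulo $Y$. Hence
\[
 \Lambda(A_{-2},A_{-1})=-c^2\Lambda\bigl(Y,[Y,\hat A(p)+V]\bigr)+O(c^3).
\]
The $h_j'(p)$ are arbitrary and the $Y_j$ span $\g$, so $\hat A(p)+V$ is arbitrary modulo $Y$. Since $Y\in\Omega$, the coefficient of $c^2$ can be made non-zero.
\end{proof}

\begin{remark}
The metric of $f$ itself is never extremal for the Cohn-Vossen inequality. At the end of \cite[Section~4]{KTUY} it is asked whether this metric can be asymptotic to $|z|^{-2}|dz|^2$ at an end. It cannot, for any $G$. Otherwise, put $w=\log z$ and write $F(w+2\pi i)=F(w)b$ with $b\in H$. The norm of $R=F^{-1}dF/dw$ is bounded above and away from zero. In an eigenbasis of $\Ad(b)$, each component of $R$ is therefore $z^\mu h(z)$ with $0\le\mu<1$ and $h$ holomorphic at $0$. So $R$ has a limit $R_0\ne0$ as $z\to0$, and
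\[
 b=\lim F(w)^{-1}F(w+2\pi i)=\exp(2\pi iR_0).
\]
As $b$ is unitary, $R_0$ is diagonalizable with real eigenvalues. Thus $B(R_0,R_0)>0$, contrary to the nullity of $F$.
\end{remark}

\section{A surface with three exceptional values}\label{s5}
The upper bound is obtained by Osserman's argument \cite{O}.

\begin{proposition}\label{p:three}
Let $f\colon M\to G/H$ be a complete conformal immersion with $\TA(f^\#)<\infty$, whose right Gauss map is a non-constant holomorphic map into a smooth conic. Then it omits at most three points of the conic, and at most two if $\gamma=0$.
\end{proposition}
\begin{proof}
Let $\delta$ be the degree of the Gauss map as a map of $\Mb$ onto the conic, and let $s$ be the number of omitted points. By \eqref{degree}, $2\delta\ge2\gamma-2+2r$. The preimages of the omitted points are ends, so the Riemann--Hurwitz formula gives $r\ge s\delta-(2\delta+2\gamma-2)$. Hence
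\[
 (s-2)\delta\le2\gamma-2+r\le2\delta-r<2\delta .
\]
If $\gamma=0$, we get $(s-2)\delta\le r-2\le\delta-1$.
\end{proof}

\subsection*{The example}
Let $\omega=e^{2\pi i/3}$, and let $\wp$ be the Weierstrass function of the lattice $\Gamma=\Z+\Z\omega$. Then
\[
 \wp(\omega z)=\omega\wp(z),\qquad\wp''=6\wp^2 .
\]
The point $p=1/(1-\omega)$ satisfies $\omega p\equiv p$ and $3p\equiv0$ modulo $\Gamma$. So the zeros of $\wp$ are $\pm p$, and they are simple. We set
\[
 M=(\C/\Gamma)\setminus\{0,p,2p\},\qquad\psi_j(z)=\wp(z-jp)\quad(j\in\Z/3\Z).
\]

\begin{theorem}\label{t:C}
For a suitable constant $c\ne0$, there is a proper conformal immersion $f\colon M\to\SL(3,\C)/\SU(3)$ of meromorphic type with
\begin{equation}\label{example}
 \alpha^\#=c\begin{pmatrix}0&\psi_1&0\\0&0&\psi_2\\ \psi_0&0&0\end{pmatrix}dz .
\end{equation}
It has $\TA(f^\#)=12\pi$ and attains equality in \eqref{CO}. Its right Gauss map takes values in a smooth conic and omits exactly three points of it.
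\end{theorem}
\begin{proof}
We solve $dF=\alpha^\#F$ by elliptic functions of the second kind, as in the classical method of Hermite and Halphen.

\smallskip\noindent{\it Step 1. One solution.}
The function $\wp-\wp(1/2)$ has a double zero at $1/2$, and $\wp'-\wp'(p)$ has a triple zero at $p$. Hence
\[
 y=\bigl(\wp-\wp(1/2)\bigr)^{1/2}\bigl(\wp'-\wp'(p)\bigr)^{-1/3}
\]
has a single-valued meromorphic branch on $\C$. Its only zeros and poles are simple zeros on $1/2+\Gamma$ and simple poles on $p+\Gamma$. Since $y^6$ is elliptic, $y(z+l)=\zeta(l)y(z)$ $(l\in\Gamma)$ for a character $\zeta$ with $\zeta^6=1$. The Laurent expansions at $0$ give $y=y(0)(1+O(z^2))$, so $y'$ vanishes on $\Gamma$.

It follows that $y'(z)/\wp(z-p)$ is holomorphic except for at most simple poles on $2p+\Gamma$. Its quotient by $y(z-p)$ is an elliptic function with at most one simple pole, hence a constant $c_0\ne0$. Choose $\nu$ with $\nu^3=\zeta(3p)$, and put $c=c_0/\nu$ and $y_j(z)=\nu^jy(z-jp)$. Then $y_{j+3}=y_j$, and
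\begin{equation}\label{system}
 y_j'=c\,\psi_{j+1}y_{j+1}\qquad(j\in\Z/3\Z).
\end{equation}

\smallskip\noindent{\it Step 2. The holonomy.}
Since $\psi_j(\omega z)=\omega\psi_j(z)$, the functions $\omega^{2j}y_j(\omega z)$ solve \eqref{system} whenever the $y_j$ do. Thus the three columns of
\[
 F(z)=\bigl(\omega^{2jm}y_j(\omega^mz)\bigr)_{j,m=0,1,2}
\]
are solutions. Under translation by $l\in\Gamma$, the $m$-th column is multiplied by $\zeta(\omega^ml)$.

These three characters are distinct. Indeed, the functions $y(\omega^mz)$ have the same poles, while their zeros are the three different half periods. If two of the characters were equal, the quotient of the corresponding functions would be elliptic with exactly one simple pole.

So the columns are linearly independent. As the matrix in \eqref{example} is trace-free, $\det F$ is a non-zero constant, and we rescale $F$ so that $\det F=1$. Then $dF\,F^{-1}$ is \eqref{example}, and the holonomy consists of diagonal matrices in $\SU(3)$.

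The form \eqref{example} is null, because the square of the matrix has zero diagonal. It has no zeros on $M$ and has a double pole at each end. By Fact~\ref{f:KTUY} and Lemma~\ref{l:type}, $f=FF^*$ is a proper conformal immersion of meromorphic type with $\TA(f^\#)=12\pi$, and equality holds in \eqref{CO}.

\smallskip\noindent{\it Step 3. The Gauss map.}
The Gauss map is $[\psi_0:\psi_1:\psi_2]$. The function $\psi_1+\psi_2$ is even and holomorphic at $0$, and it is multiplied by $\omega$ under $z\mapsto\omega z$. So it is $O(z^4)$, and the function
\[
 \psi_0\psi_1+\psi_1\psi_2+\psi_2\psi_0
\]
is holomorphic at $0$ and vanishes there. Being invariant under translation by $p$, it has no poles, and hence it vanishes identically. Thus the Gauss map is a non-constant map into the smooth conic $x_0x_1+x_1x_2+x_2x_0=0$. No $\psi_j$ vanishes on $M$, so the points $[1:0:0]$, $[0:1:0]$ and $[0:0:1]$ of this conic are omitted. By Proposition~\ref{p:three}, no other point is.
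\end{proof}

Finally, a cyclic covering of $\C/\Gamma$ of degree $\gamma$, totally ramified over $p$ and $2p$ and unramified elsewhere, has genus $\gamma$. Composing it with $f$, we obtain a surface with three exceptional values in every genus $\gamma\ge1$. This completes the proof of the third theorem in the Introduction.

\appendix
\section{}
We collect the tools used in Sections~\ref{s3} and~\ref{s4}. They are standard, or simple consequences of standard results.

\begin{lemma}\label{a:F0}
For every $\rho$ there is a $\rho$-map $F_0$ on $M$ which is meromorphic at each $p_j$.
\end{lemma}
\begin{proof}
The $\rho$-maps are the holomorphic sections of a principal $G$-bundle on $M$. We extend it to $\Mb$ by declaring $z^{\lambda_j}$ to be a section across $p_j$. A holomorphic principal $G$-bundle on a compact Riemann surface is algebraic \cite{S}. For semi-simple $G$, it is algebraically trivial on the complement of any non-empty finite set \cite{H,DS}. Let $F_0$ be an algebraic section over $M$.
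\end{proof}

\begin{lemma}\label{a:factor}
Let $Y_1,\dots,Y_d$ be a basis of $\g$ consisting of extremal elements, and put $Y_{i+d}=Y_i$.
\begin{enumerate}
\item A holomorphic map into $G$ defined near a compact set $K\subset M$ is, near $K$, a finite product $\exp(h_1Y_1)\cdots\exp(h_sY_s)$ with holomorphic $h_i$.
\item If $G$ is simple, the germ at a point of a meromorphic map into $G$ is such a product with meromorphic germs $h_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since some $h_i$ may be zero, these products form a group in both cases.

(1) An open Riemann surface has the homotopy type of a graph, and $G$ is simply connected. So the map is null-homotopic. By Grauert's Oka principle \cite{G}, it is homotopic to $\id$ through holomorphic maps. Near $K$ it is therefore a finite product of holomorphic maps close to $\id$. Each of them has the required form, because $(t_i)\mapsto\exp(t_1Y_1)\cdots\exp(t_dY_d)$ is a chart at $\id$.

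(2) The group of products contains the holomorphic germs by (1). Conjugating by constants, we see that it contains $\exp(hY)$ for all meromorphic $h$ and extremal $Y$. The diagonal matrix with entries $z,z^{-1}$ is a product of elementary matrices, so the group contains $z^{\mu}$ whenever $\mu$ is the coroot of a long root. These coroots generate the cocharacter lattice of the simply connected group $G$. By the Cartan decomposition \cite[4.4]{BT}, every meromorphic germ is $g_1z^\mu g_2$ with a cocharacter $\mu$ and holomorphic germs $g_1,g_2$.
\end{proof}

\begin{fact}[Runge's theorem with interpolation \cite{R}]\label{a:runge}
A function holomorphic near a Runge set $K\subset M$ can be approximated uniformly near $K$ by meromorphic functions on $\Mb$ with poles only in $P$, which agree with it to a given order on a given finite subset of $K$.
\end{fact}

\begin{lemma}\label{a:simple}
Let $K\subset M$ be compact, and let $h^0$ be holomorphic near $K$ and meromorphic near $P$. Let $Z\subset K$ and $\Sigma\subset M\setminus K$ be finite. Then $h^0$ can be approximated near $K$ by meromorphic functions $h$ on $\Mb$ such that $h-h^0$ vanishes to a given order on $Z\cup P$, and the poles of $h$ in $M$ are simple and lie outside $K\cup\Sigma$.
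\end{lemma}
\begin{proof}
Let $K'\ne\Mb$ be a small smoothly bounded compact neighborhood of $K\cup P$. Take a finite set $Q\subset\Mb\setminus K'$ meeting every component of $\Mb\setminus K'$. Choose a meromorphic function $h^1$ having the principal parts of $h^0$ on $P$ and all its other poles in $Q$. Applying Fact~\ref{a:runge} to $h^0-h^1$ on $K'\subset\Mb\setminus Q$, we obtain a function $h^2$ with the required approximation and interpolation properties, whose poles in $M$ lie in $Q$.

Let $w$ be a meromorphic function which vanishes to high order on $Z\cup P$ and has its poles exactly on $Q$, of orders at least those of $h^2$. For small $\varepsilon\ne0$, the solutions of $w=1/\varepsilon$ are simple and lie outside $K'\cup\Sigma$. Hence $h=h^2/(1-\varepsilon w)$ has all the required properties.
\end{proof}

\end{document}
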